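\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\numberwithin{equation}{section}

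\begin{document}
\title{Ring epimorphisms and approximations of the regular module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Angeleri H\"ugel, Marks and Vit\'oria proved that minimal silting modules over a hereditary ring correspond bijectively to homological ring epimorphisms. They also proved that, over any ring, the target of the ring epimorphism of a partial silting module is the endomorphism ring of the Bongartz completion modulo an idempotent ideal. We give short proofs of both theorems from one elementary construction, which starts from a left approximation of the regular module. The bijection is obtained for all right hereditary rings, and the idempotent ideal turns out to be generated by a single idempotent element.
\end{abstract}

\maketitle

\section{Introduction}

Perpendicular categories link tilting modules to ring epimorphisms, see \cite{GL,CTT,AS}. Angeleri H\"ugel, Marks and Vit\'oria extended this link to silting modules in \cite{AMV2}. They attach a ring epimorphism $A\to B$ to each partial silting module $T_1$ and prove two main theorems. The first identifies $B$ with $\End_A(T)/I$, where $T$ is the Bongartz completion of $T_1$ and $I$ is an idempotent ideal \cite[Theorem 3.5]{AMV2}. It generalises a result of Jasso on finite dimensional algebras \cite{J}. The second is a bijection, over a hereditary ring, between minimal silting modules and homological ring epimorphisms \cite[Theorem 5.8]{AMV2}. In this note we give simpler proofs of both.

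The original proofs pass through tilting theory over $A/\Ann(T)$. The first compares two restriction functors by means of $\Hom_A(T,-)$ and then applies results of \cite{CT,B} on the equivalences induced by large tilting modules. The second shows that silting modules over a hereditary ring are support tilting, and it identifies $\Mod(B)$ with a wide subcategory in the sense of Ingalls and Thomas \cite{IT}. It also uses the idempotency of the kernel of a homological ring epimorphism \cite{BS} and the construction of tilting modules in \cite{AS}.

One half of the bijection has since been simplified. The passage from a ring epimorphism to a silting module follows from a mapping cone argument \cite[Proposition 1.3]{AMV3}, and the injectivity of this passage follows from the uniqueness of minimal approximations \cite[Section 2]{AC}. We use both ideas. For the other half, namely that every minimal silting module arises in this way, and for the description of $B$, the later accounts known to us refer to \cite{AMV2}; see \cite{A,AMV3,AC}. A cosilting counterpart of the bijection is given in \cite{AH}.

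Our approach is to regard a left approximation $\phi\colon A\to M$ as an element $m=\phi(1)$ of $M$, and to evaluate endomorphisms at $m$. Under a vanishing condition on $\Ext^1$, evaluation identifies a factor ring of $\End_A(M)$ with a factor module of $M$. This single observation produces the ring, the ring epimorphism and its module category (Proposition \ref{key}). Applied to the Bongartz completion, it gives the first theorem (Theorem \ref{quotient}). Applied to a minimal approximation over a hereditary ring, it shows that $M$ is itself a ring and that $\phi$ is itself a homological ring epimorphism, which gives the second (Theorem \ref{main}).

None of the auxiliary results listed above is needed, and no result of \cite{AMV2} is used. Apart from elementary homological algebra, we rely only on the two textbook facts in Proposition \ref{facts}. The statements also improve slightly: $I$ is generated by an idempotent element even for large modules, and $A$ needs to be hereditary on one side only.

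Section 2 fixes the terminology. Section 3 contains the construction and its application to partial silting modules, and Section 4 treats hereditary rings.

\section{Preliminaries}

Rings have a unit, modules are right modules, and maps are composed from right to left. For an $A$-module $M$, we write $\Add(M)$ for the class of summands of direct sums of copies of $M$, and $\Gen(M)$ for the class of quotients of such sums. We put $M^\circ=\Ker\Hom_A(M,-)$ and $M^{\perp_1}=\Ker\Ext^1_A(M,-)$. A \textbf{torsion class} is a class of modules closed under quotients, extensions and direct sums.

\subsection{Silting modules}
For a map $\sigma$ between projective modules, let $\Dcal_\sigma$ be the class of all $X$ such that $\Hom_A(\sigma,X)$ is surjective. This class is closed under quotients and extensions. It is contained in $\Coker(\sigma)^{\perp_1}$, with equality when $\sigma$ is injective.

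\begin{definition}\cite{AMV1}
A module $T$ with a projective presentation $\sigma$ is \textbf{partial silting} with respect to $\sigma$ if $\Dcal_\sigma$ is a torsion class containing $T$. It is \textbf{silting} if $\Dcal_\sigma=\Gen(T)$ for some projective presentation $\sigma$, and \textbf{tilting} if $T^{\perp_1}=\Gen(T)$. Two silting modules $T$ and $T'$ are \textbf{equivalent} if $\Gen(T)=\Gen(T')$.
\end{definition}

Thus $\Gen(T)$ is a torsion class for every silting module $T$, and a module which is silting with respect to an injective map is tilting.

\subsection{Approximations}
Let $\phi\colon A\to M$ be a map with cokernel $C$, and set $m=\phi(1)$. We identify $\Hom_A(\phi,X)$ with the evaluation map
$$\Hom_A(M,X)\to X,\qquad h\mapsto h(m),$$
whose kernel is $\Hom_A(C,X)$. The map $\phi$ is a \textbf{left $\Ccal$-approximation}, for a class $\Ccal$ containing $M$, if evaluation is surjective for all $X$ in $\Ccal$. It is \textbf{minimal} if every endomorphism of $M$ that fixes $m$ is invertible. Minimal left $\Ccal$-approximations are unique up to isomorphism. A left $\Add(T)$-approximation of $A$ is also a left $\Gen(T)$-approximation, because elements lift along surjections.

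If evaluation is surjective for $X$, then $X$ lies in $\Gen(M)$. So a left approximation $\phi$ with respect to a torsion class $\Dcal$ satisfies
\begin{equation}\label{eval}
\Dcal=\Gen(M)\qquad\text{and}\qquad \Dcal\cap C^\circ=\{X\mid \Hom_A(\phi,X)\text{ is bijective}\}.
\end{equation}

\subsection{Ring epimorphisms}
For a ring homomorphism $f\colon A\to B$, let $\Xcal_B$ be the essential image of the restriction functor $\Mod(B)\to\Mod(A)$. Two ring epimorphisms starting in $A$ lie in the same \textbf{epiclass} if they differ by a ring isomorphism of their targets. A ring epimorphism is \textbf{homological} if $\Tor_i^A(B,B)=0$ for all $i>0$.

\begin{proposition}\label{facts}
Let $f\colon A\to B$ be a ring epimorphism.
\begin{enumerate}
\item \cite[Proposition XI.1.2]{Ste} The restriction functor is fully faithful, and the multiplication map $B\otimes_AB\to B$ is bijective.
\item \cite[Theorem 1.2]{GdP} The epiclass of $f$ is determined by $\Xcal_B$.
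\end{enumerate}
\end{proposition}

Since $\Hom_A(B,X)$ is a $B$-module for every $A$-module $X$, it follows from (1) that
\begin{equation}\label{XB}
\Xcal_B=\{X\mid \Hom_A(f,X)\text{ is bijective}\}.
\end{equation}
The next lemma is also standard, compare \cite[Theorem 4.8]{Sch}.

\begin{lemma}\label{tor}
A ring epimorphism $A\to B$ satisfies $\Tor_1^A(B,B)=0$ if and only if $\Ext^1_A(B,\Xcal_B)=0$.
\end{lemma}

\begin{proof}
Write $B_A$ as the cokernel of an injective map $\rho\colon K\to Q$ with $Q$ projective. The map $\rho\otimes_AB$ has kernel $\Tor_1^A(B,B)$, and its cokernel $B\otimes_AB\cong B$ is a projective $B$-module. Hence the Tor-group vanishes if and only if $\rho\otimes_AB$ is a split monomorphism. The latter means that $\Hom_B(\rho\otimes_AB,X)\cong\Hom_A(\rho,X)$ is surjective for all $B$-modules $X$.
\end{proof}

\section{Ring epimorphisms arising from approximations}

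The following proposition is the common source of both theorems. The factor module occurring in it is the one used in \cite{CTT} and \cite[Proposition 3.3]{AMV2} to describe the reflection of $A$ in a perpendicular category. Here we obtain the ring structure on it directly.

\begin{proposition}\label{key}
Let $\Dcal$ be a torsion class and $\phi\colon A\to M$ a left $\Dcal$-approximation whose cokernel $C$ satisfies $\Ext^1_A(C,\Dcal)=0$. Let $tM$ be the sum of the images of all maps $C\to M$, and let $I$ be the ideal of $E=\End_A(M)$ formed by the maps that factor through a module in $\Add(C)$.
\begin{enumerate}
\item Every element of $I$ factors through a finite direct sum of copies of $C$.
\item There is a ring epimorphism $f\colon A\to B:=E/I$ with $\Xcal_B=\Dcal\cap C^\circ$ and $\Tor_1^A(B,B)=0$.
\item As a map of $A$-modules, $f$ is isomorphic to the composition of $\phi$ with $M\to M/tM$.
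\end{enumerate}
\end{proposition}

\begin{proof}
Put $m=\phi(1)$ and $\Ycal=\Dcal\cap C^\circ$.

\textbf{Step 1: Evaluation at $m$.} The additive map
$$E\to M/tM,\qquad \gamma\mapsto\gamma(m)+tM,$$
is surjective because $M\in\Dcal$, and it vanishes on $I$. Let $\gamma$ be in its kernel. Then $\gamma(m)=v(c)$ for some $n$, some $v\colon C^n\to M$ and some $c\in C^n$. As $C^n\in\Dcal$, we have $c=u(m)$ for some $u\colon M\to C^n$. Now $\gamma-vu$ vanishes on $m$, so it factors through $C$, and therefore $\gamma$ factors through $C^{n+1}$. This proves (1) and yields an additive bijection $\varepsilon\colon B\to M/tM$.

Set $f(a)=\varepsilon^{-1}(ma+tM)$. Thus $f(a)$ is the class of any $\gamma_a\in E$ with $\gamma_a(m)=ma$. The map $f$ is additive, $f(1)=1$, and
$$(\gamma\gamma_a)(m)=\gamma(m)a\qquad\text{for all }\gamma\in E.$$
For $\gamma=\gamma_b$ this gives $f(b)f(a)=f(ba)$, and for arbitrary $\gamma$ it says that $\varepsilon$ is $A$-linear. So $f$ is a ring homomorphism satisfying (3).

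\textbf{Step 2: The $B$-modules.} Since $B_A\cong M/tM$ lies in $\Dcal$, so does every $B$-module. Since $tM\in\Gen(C)\subseteq\Dcal$, we have $\Ext^1_A(C,tM)=0$. Hence every map $C\to M/tM$ lifts to $M$, and is therefore zero. It follows that $\Hom_A(C,F)=0$ for every free $B$-module $F$. An arbitrary $B$-module has the form $F/K$ with $K$ a $B$-module, and $\Ext^1_A(C,K)=0$ gives $\Hom_A(C,F/K)=0$. Thus $\Xcal_B\subseteq\Ycal$.

Conversely, let $Y\in\Ycal$. Every map $M\to Y$ vanishes on $tM$. By \eqref{eval} and (3), evaluation at $1$ is then an isomorphism of $A$-modules
\begin{equation}\label{one}
\Hom_A(B,Y)\to Y.
\end{equation}
Its source is a $B$-module, so $Y\in\Xcal_B$.

\textbf{Step 3: The epimorphism.} Let $g,h\colon B\to R$ be ring homomorphisms with $gf=hf$. Regard $R$ as a $B$-module via $g$. Then $R_A\in\Ycal$, and $g$ and $h$ are $A$-linear maps that agree at $1$. By \eqref{one} they are equal, so $f$ is a ring epimorphism. Finally, $\Ycal$ is closed under extensions. An extension of $B$ by a $B$-module in $\Mod(A)$ therefore comes from $\Mod(B)$, and so it splits. Lemma \ref{tor} gives $\Tor_1^A(B,B)=0$.
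\end{proof}

Now fix a module $T_1$ which is partial silting with respect to $\sigma\colon P\to Q$. The \textbf{ring epimorphism associated with $T_1$} is defined in \cite{AMV2} by the condition $\Xcal_B=\Dcal_\sigma\cap T_1^\circ$. Its existence will be part of our theorem.

We recall the construction of the Bongartz completion from \cite[Theorem 3.12]{AMV1}. Let $\Lambda=\Hom_A(P,A)$, and let $M$ be the pushout of $\sigma^{(\Lambda)}\colon P^{(\Lambda)}\to Q^{(\Lambda)}$ and the universal map $P^{(\Lambda)}\to A$. It comes with maps $\phi\colon A\to M$ and $q_\lambda\colon Q\to M$ satisfying $q_\lambda\sigma=\phi\lambda$ for $\lambda\in\Lambda$, and with an exact sequence
\begin{equation}\label{bongartz}
A\xrightarrow{\ \phi\ }M\xrightarrow{\ \pi\ }T_1^{(\Lambda)}\longrightarrow 0,
\end{equation}
where $\pi q_\lambda$ is the canonical map from $Q$ onto the copy of $T_1$ indexed by $\lambda$. The \textbf{Bongartz completion} of $T_1$ is $T=T_1\oplus M$.

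For completeness, we repeat the argument that $\phi$ is a left $\Dcal_\sigma$-approximation. Given $g\colon P\to M$, the map $\pi g$ factors through $\sigma$, because $T_1^{(\Lambda)}\in\Dcal_\sigma$. As $Q$ is projective, $\pi g=\pi g'\sigma$ for some $g'\colon Q\to M$. As $P$ is projective, $g-g'\sigma=\phi\lambda=q_\lambda\sigma$ for some $\lambda$. Hence $M\in\Dcal_\sigma$. Moreover, if $h\colon A\to X$ is a map with $X\in\Dcal_\sigma$, then each $h\lambda$ factors through $\sigma$, so $h$ extends to the pushout.

\begin{theorem}[{compare \cite[Theorem 3.5]{AMV2}}]\label{quotient}
Let $T_1$ be a partial silting module over a ring $A$, with Bongartz completion $T$. Let $I$ be the ideal of $E=\End_A(T)$ formed by the maps that factor through a module in $\Add(T_1)$. Then the ring epimorphism associated with $T_1$ exists and has target $E/I$. Moreover, $I=EeE$ for an idempotent $e\in E$. In particular, $I^2=I$.
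\end{theorem}

\begin{proof}
The map $(0,\phi)\colon A\to T$ is a left $\Dcal_\sigma$-approximation with cokernel $C=T_1\oplus T_1^{(\Lambda)}$. We have $\Add(C)=\Add(T_1)$, $C^\circ=T_1^\circ$ and $\Ext^1_A(C,\Dcal_\sigma)=0$. So the first assertion is Proposition \ref{key}(2).

By Proposition \ref{key}(1), every element of $I$ factors through a finite power of $C$. It thus suffices to find a summand $N\in\Add(T_1)$ of $T$ such that $C$ is a finite power of $N$, and to let $e$ be a projection onto $N$. If $\Lambda$ is finite, take $N=T_1$.

If $\Lambda$ is infinite, fix $0\neq\mu\in\Lambda$. By Zorn's lemma, there is a maximal subset $\Lambda'$ of $\Lambda\setminus\{\mu\}$ in which no two elements differ by $\mu$. By maximality, $\Lambda$ is the union of $\Lambda'$, $\Lambda'+\mu$, $\Lambda'-\mu$ and $\{\mu\}$, so $|\Lambda'|=|\Lambda|$. For $\lambda\in\Lambda'$ we have
$$(q_\lambda-q_{\lambda-\mu}-q_\mu)\,\sigma=0,$$
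so the map in brackets induces a map $T_1\to M$. Together these give a map $T_1^{(\Lambda')}\to M$. Since neither $\lambda-\mu$ nor $\mu$ lies in $\Lambda'$, it is a section of the composition of $\pi$ with the projection onto $T_1^{(\Lambda')}$. Hence $T$ has a summand $N\cong T_1\oplus T_1^{(\Lambda')}\cong C$.
\end{proof}

For tilting modules, the last step says that the Bongartz completion is good in the sense of \cite{B}. The description of the target as $E/I$ holds, with the same proof, for every left $\Dcal_\sigma$-approximation of $A$ with cokernel in $\Add(T_1)$. The idempotency of $I$ does not extend to that generality, as we now show.

\begin{example}
Consider the quiver with vertices $1,2,3$, arrows $a_n\colon 1\to 2$ and $b_n\colon 1\to 3$ for $n\geq 1$, and one arrow $d\colon 2\to 3$. Write paths from left to right, and let $A$ be the path algebra over a field modulo all paths of length two. Left multiplication by $d$ is an injective map $\sigma\colon e_3A\to e_2A$. Its cokernel $T_1$ is the simple module at the vertex $2$, and $\Dcal_\sigma=\{X\mid Xd=Xe_3\}$. So $T_1$ is partial silting.

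Let $M$ be obtained from $A_A$ by adjoining basis vectors $y_n=y_ne_2$ for $n\geq 0$, with $y_0d=e_3$ and $y_nd=b_n$ for $n\geq 1$. Then $M\in\Dcal_\sigma$ and $M/A\cong T_1^{(\mathbb N)}$, so the inclusion $A\to M$ is a left $\Dcal_\sigma$-approximation. Define $I$ as before, using $T=T_1\oplus M$.

The sum of the images of all maps $T_1\to M$ is the span $V$ of the $a_n$. Every element of $I$ has its image in $T_1\oplus V$. It also vanishes on $V$, because $a_n=e_1a_n$ and $T_1e_1=0$. Hence all elements of $I^2$ have finite rank. However, the endomorphism which vanishes on $T_1\oplus A$ and sends $y_n$ to $a_{n+1}$ lies in $I$ and has infinite rank. Thus $I^2\neq I$.
\end{example}

\section{Minimal approximations over hereditary rings}

In this section, $A$ is a right hereditary ring. Hence $\Ext^2_A$ vanishes on right modules, and a ring epimorphism $A\to B$ is homological as soon as $\Tor_1^A(B,B)=0$.

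\begin{definition}\cite[Definition 5.4]{AMV2}
A silting module $T$ is \textbf{minimal} if there is a minimal left $\Add(T)$-approximation $\phi\colon A\to T_0$.
\end{definition}

Write $T_1=\Coker(\phi)$. The ring epimorphism $A\to B_T$ assigned to $T$ in \cite{AMV2} is characterised by
\begin{equation}\label{alpha}
\Xcal_{B_T}=\Gen(T)\cap T_1^\circ,
\end{equation}
see also Remark \ref{same}. Again, we do not assume its existence.

We need one lemma for each direction of the bijection. In the first, the vanishing of $\Ext^1$ is Wakamatsu's lemma. The splitting argument also occurs in the proof of \cite[Proposition 5.6]{AMV2}, and the use of $\Ext^2_A=0$ is the familiar one from \cite[Lemma 4.1]{HR} and \cite[Proposition 2.15]{IT}.

\begin{lemma}\label{envelope}
Let $\Dcal$ be a torsion class and $\phi\colon A\to M$ a minimal left $\Dcal$-approximation with cokernel $C$. Then $\Ext^1_A(C,\Dcal)=0$ and $\Hom_A(C,M)=0$.
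\end{lemma}

\begin{proof}
Put $m=\phi(1)$. Every surjection $p\colon X\to M$ with $X\in\Dcal$ splits. Indeed, choose $s\colon M\to X$ sending $m$ to a preimage of $m$. Then $ps$ fixes $m$, and so it is invertible. In particular, $\Ext^1_A(M,\Dcal)=0$. For $X\in\Dcal$, every map $mA\to X$ extends to $M$, so $\Ext^1_A(C,X)$ embeds in $\Ext^1_A(M,X)=0$.

For the second claim, let $\gamma$ be an endomorphism of $M$ with $\gamma(m)=0$. Denote its kernel by $K$ and its image by $U$. Since $\Ext^2_A(M/U,K)=0$, the sequence $0\to K\to M\to U\to 0$ is the pullback along $U\subseteq M$ of an exact sequence
$$0\longrightarrow K\longrightarrow X\longrightarrow M\longrightarrow 0.$$
The module $X$ contains a copy of $M$ with quotient $M/U$, so it lies in $\Dcal$. Hence this sequence splits, and so does its pullback. Thus $K$ is a summand of $M$ containing $m$. A projection onto $K$ fixes $m$ and is therefore invertible. We conclude that $K=M$ and $\gamma=0$.
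\end{proof}

The second lemma is essentially a special case of \cite[Proposition 1.3]{AMV3}. We write out the mapping cone used there, which makes the derived category unnecessary.

\begin{lemma}\label{cone}
Let $f\colon A\to B$ be a homological ring epimorphism. Then $T_f=B\oplus\Coker(f)$ is a silting module, and $f$ is a minimal left $\Add(T_f)$-approximation. If $f$ is injective, then $T_f$ is tilting.
\end{lemma}

\begin{proof}
Take a projective resolution $0\to P\xrightarrow{\rho}Q\xrightarrow{q}B\to 0$ over $A$, and choose $y\in Q$ with $q(y)=1$. Then
$$\sigma\colon P\oplus A\to Q,\qquad (p,a)\mapsto\rho(p)+ya,$$
is a projective presentation of $\Coker(f)$. A module $X$ lies in $\Dcal_\sigma$ if and only if, for all $h\colon P\to X$ and $x\in X$, there is $g\colon Q\to X$ with $g\rho=h$ and $g(y)=x$. In particular, $\Dcal_\sigma\subseteq\Dcal_\rho$. The case $h=0$ shows that $\Hom_A(f,X)$ is surjective for $X\in\Dcal_\sigma$, so $\Dcal_\sigma\subseteq\Gen(B)$.

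Conversely, let $X$ be a $B$-module, and let $h$ and $x$ be given. By Lemma \ref{tor}, there is $g_0\colon Q\to X$ with $g_0\rho=h$. Then
$$g(z)=g_0(z)+(x-g_0(y))\,q(z)$$
has the required properties, so $X\in\Dcal_\sigma$. Since $\Dcal_\sigma$ is closed under quotients, we obtain
$$\Dcal_{\rho\oplus\sigma}=\Dcal_\sigma=\Gen(B)=\Gen(T_f).$$
Thus $T_f$ is silting, and $f$ is a left $\Add(T_f)$-approximation. It is minimal because, by \eqref{XB}, the identity is the only endomorphism of $B_A$ that fixes $1$. If $f$ is injective, then so is $\rho\oplus\sigma$, and $T_f$ is tilting.
\end{proof}

\begin{theorem}[{compare \cite[Theorem 5.8]{AMV2}}]\label{main}
Let $A$ be a right hereditary ring. The assignments $\alpha\colon T\mapsto(A\to B_T)$ and $\beta\colon f\mapsto T_f$ are mutually inverse bijections between
\begin{enumerate}
\item equivalence classes of minimal silting $A$-modules;
\item epiclasses of homological ring epimorphisms starting in $A$.
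\end{enumerate}
Under these bijections, the minimal tilting modules correspond to the injective homological ring epimorphisms.
\end{theorem}

\begin{proof}
Let $T$ be a minimal silting module, with $\phi\colon A\to T_0$ and $T_1$ as above. Then $\phi$ is a minimal left approximation with respect to the torsion class $\Gen(T)$. By Lemma \ref{envelope}, Proposition \ref{key} applies to $\phi$, and $tT_0=0$. It yields a homological ring epimorphism $f\colon A\to B_T$ which satisfies \eqref{alpha} and which is isomorphic to $\phi$ as a map of $A$-modules. By the uniqueness of minimal approximations and Proposition \ref{facts}(2), its epiclass depends only on $\Gen(T)$. So $\alpha$ is well defined, and $\beta$ is well defined by Lemma \ref{cone}.

With this notation, \eqref{eval} gives $\Gen(T_f)=\Gen(T_0)=\Gen(T)$. Hence $\beta\alpha$ is the identity. Conversely, a homological ring epimorphism $f\colon A\to B$ is the minimal left $\Add(T_f)$-approximation of $A$. By \eqref{eval} and \eqref{XB}, the subcategory of $\alpha(T_f)$ is
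$$\Gen(T_f)\cap\Coker(f)^\circ=\{X\mid\Hom_A(f,X)\text{ is bijective}\}=\Xcal_B.$$
Hence $\alpha\beta$ is the identity.

If $f$ is injective, then $T_f$ is tilting by Lemma \ref{cone}. If $T$ is tilting, then $\Gen(T)=T^{\perp_1}$ contains all injective modules. An embedding of $A$ in an injective module thus factors through $\phi$. So $\phi$ is injective, and so is $A\to B_T$.
\end{proof}

\begin{remark}\label{same}
In \cite{AMV2}, the subcategory \eqref{alpha} is written as $T_1^\circ\cap T_1^{\perp_1}\cap\Xcal_{A/\Ann(T)}$. To see that the two descriptions agree, note that $\Gen(T)\subseteq T_1^{\perp_1}\cap\Xcal_{A/\Ann(T)}$ by Lemma \ref{envelope}. Conversely, let $X$ lie in this intersection. Since $\phi$ is a left $\Add(T)$-approximation, $\Ker(\phi)=\Ann(T)$. So every map $A\to X$ factors through $\phi(A)$, and it extends to $T_0$ because $\Ext^1_A(T_1,X)=0$. Hence $X\in\Gen(T)$.

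Moreover, the proof of Lemma \ref{cone} shows that $T_1\cong\Coker(f)$ is partial silting with respect to a map $\sigma$ with $\Dcal_\sigma=\Gen(T)$. So $A\to B_T$ is the ring epimorphism associated with $T_1$ in the sense of Section 3.
\end{remark}

\begin{remark}
The silting property of $T$ enters the proof of Theorem \ref{main} only through the fact that $\Gen(T)$ is a torsion class. Over a right hereditary ring, every torsion class admitting a minimal left approximation of $A$ is therefore of the form $\Gen(T_f)$. That such classes are generated by silting modules is due to Breaz and \v{Z}emli\v{c}ka \cite{BZ}.
\end{remark}

\begin{thebibliography}{AMV3}
\bibitem[A]{A} {\sc L.~Angeleri H\"ugel}, \emph{On the abundance of silting modules}, arXiv:1801.08370.
\bibitem[AC]{AC} {\sc L.~Angeleri H\"ugel, W.~Cao}, \emph{Minimal silting modules and ring extensions}, arXiv:2011.12153.
\bibitem[AH]{AH} {\sc L.~Angeleri H\"ugel, M.~Hrbek}, \emph{Parametrizing torsion pairs in derived categories}, arXiv:1910.11589.
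\bibitem[AMV1]{AMV1} {\sc L.~Angeleri H\"ugel, F.~Marks, J.~Vit\'oria}, \emph{Silting modules}, Int. Math. Res. Not. IMRN (2016), no.~4, 1251--1284.
\bibitem[AMV2]{AMV2} {\sc L.~Angeleri H\"ugel, F.~Marks, J.~Vit\'oria}, \emph{Silting modules and ring epimorphisms}, Adv. Math. {\bf 303} (2016), 1044--1076; arXiv:1504.07169.
\bibitem[AMV3]{AMV3} {\sc L.~Angeleri H\"ugel, F.~Marks, J.~Vit\'oria}, \emph{A characterisation of $\tau$-tilting finite algebras}, arXiv:1801.04312.
\bibitem[AS]{AS} {\sc L.~Angeleri H\"ugel, J.~S\'anchez}, \emph{Tilting modules arising from ring epimorphisms}, Algebr. Represent. Theory {\bf 14} (2011), 217--246.
\bibitem[B]{B} {\sc S.~Bazzoni}, \emph{Equivalences induced by infinitely generated tilting modules}, Proc. Amer. Math. Soc. {\bf 138} (2010), 533--544.
\bibitem[BS]{BS} {\sc S.~Bazzoni, J.~\v{S}\v{t}ov\'\i\v{c}ek}, \emph{Smashing localizations of rings of weak global dimension at most one}, arXiv:1402.7294.
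\bibitem[BZ]{BZ} {\sc S.~Breaz, J.~\v{Z}emli\v{c}ka}, \emph{Torsion classes generated by silting modules}, arXiv:1601.06655.
\bibitem[CTT]{CTT} {\sc R.~Colpi, A.~Tonolo, J.~Trlifaj}, \emph{Perpendicular categories of infinite dimensional partial tilting modules and transfers of tilting torsion classes}, J. Pure Appl. Algebra {\bf 211} (2007), 223--234.
\bibitem[CT]{CT} {\sc R.~Colpi, J.~Trlifaj}, \emph{Tilting modules and tilting torsion theories}, J. Algebra {\bf 178} (1995), 614--634.
\bibitem[GdP]{GdP} {\sc P.~Gabriel, J.~A.~de la Pe\~na}, \emph{Quotients of representation-finite algebras}, Comm. Algebra {\bf 15} (1987), 279--307.
\bibitem[GL]{GL} {\sc W.~Geigle, H.~Lenzing}, \emph{Perpendicular categories with applications to representations and sheaves}, J. Algebra {\bf 144} (1991), 273--343.
\bibitem[HR]{HR} {\sc D.~Happel, C.~M.~Ringel}, \emph{Tilted algebras}, Trans. Amer. Math. Soc. {\bf 274} (1982), 399--443.
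\bibitem[IT]{IT} {\sc C.~Ingalls, H.~Thomas}, \emph{Noncrossing partitions and representations of quivers}, Compos. Math. {\bf 145} (2009), 1533--1562.
\bibitem[J]{J} {\sc G.~Jasso}, \emph{Reduction of $\tau$-tilting modules and torsion pairs}, Int. Math. Res. Not. IMRN (2015), no.~16, 7190--7237.
\bibitem[Sch]{Sch} {\sc A.~H.~Schofield}, \emph{Representations of rings over skew fields}, Cambridge University Press (1985).
\bibitem[Ste]{Ste} {\sc B.~Stenstr\"om}, \emph{Rings of quotients}, Springer-Verlag (1975).
\end{thebibliography}
\end{document}
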